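\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}{Conjecture}[section]

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Bm}{\mathbb{B}}
\newcommand{\Sm}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of the $C^\infty$-isomorphism property for singularly weighted X-ray transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mishra, Monard and Zou proved that for every $\gamma>-1$, the normal operator $I_0^\sharp\mu^{-2\gamma-1}I_0d^\gamma$ of the weighted X-ray transform on the closed Euclidean disk is an isomorphism of $C^\infty$. We give a short, self-contained proof which needs no singular value decomposition, Zernike polynomials or Sobolev scale. The operator does not raise the degree of a polynomial, and the Fourier slice theorem bounds its inverse in degree $n$ by a power of $n$. One then inverts a Chebyshev series term by term. The proof is the same in every dimension, and the result extends to simple geodesic balls of constant curvature.
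\end{abstract}

\section{Introduction}

The X-ray transform is the basic model of tomography, and many methods for inverting it go through a normal operator. Let $(M,g)$ be a compact, non-trapping Riemannian manifold with strictly convex boundary. Its geodesics are indexed by the set $\partial_+SM$ of inward unit vectors over $\partial M$. If $\nu$ is the inner unit normal, then $\mu(x,v)=g_x(v,\nu_x)$ is a boundary defining function for $\partial_+SM$. Writing $\ell_{x,v}$ for the geodesic through $(x,v)$, the transform and the backprojection are
\[
I_0f(\ell)=\int_\ell f,\qquad I_0^\sharp u(x)=\int_{S_xM}u(\ell_{x,v})\dd S_x(v).
\]
The composition $I_0^\sharp I_0$ destroys smoothness at the boundary. Mazzeo and Monard \cite{MM} showed that suitable singular weights restore it, and proposed the following, which we state in the form considered in \cite{MMZ}.

\begin{conjecture}\label{conj}
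If $(M,g)$ is simple and $\gamma>-1$, then $I_0^\sharp t^{-2\gamma-1}I_0d^\gamma$ is an isomorphism of $C^\infty(M)$ for some boundary defining functions $d$ on $M$ and $t$ on $\partial_+SM$.
\end{conjecture}

The case $\gamma=-1/2$ is due to Monard, Nickl and Paternain \cite{MNP}. On simple disks of constant curvature, Monard \cite{Mon} settled $\gamma=0$, and Mishra, Monard and Zou \cite{MMZ} settled general $\gamma$. See \cite{Survey} for a survey, and \cite{Han} for forward mapping properties of the Radon transform on the ball.

The proof in \cite{MMZ}, the only one we know of for general $\gamma$, is spectral. It intertwines two essentially self-adjoint differential operators to obtain the singular value decomposition, which goes back to \cite{Dav,Lou}, and it estimates the singular values. It then shows that an adapted Sobolev scale intersects in $C^\infty$, using sup-norm bounds and differentiation formulas for the generalized Zernike polynomials with parameters $\gamma,\gamma+1,\dots$.

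In this article we avoid all of these steps. Smooth functions are sums of rapidly decreasing series of polynomials, so it is enough to bound the inverse on polynomials of degree $n$ by \emph{some} power of $n$. This can be done without knowing any eigenvalue. The X-ray data control averages over small balls, and a polynomial of degree $n$ stays close to its extreme value on a ball whose radius is a negative power of $n$. The dimension plays no role, so we also obtain Conjecture \ref{conj} on balls of constant curvature in dimension three and higher, which appears to be new for $\gamma\neq-1/2$. In exchange, our powers of $n$ are crude, and we do not reprove the Sobolev estimates or the range characterization of \cite{MMZ}.

Each ingredient is classical, and only the way they are combined is new. The preservation of degree is found in \cite{Marr,Dav,Lou}, and Zou \cite{Zou} recently used it for Gaussian weights. Our stability estimate is a mollifier argument of a kind familiar in tomography \cite{Nat,LM}. The description of $C^\infty$ by polynomial approximation goes back to Jackson and Bernstein, see \cite{BG,Ple} for several variables. Passing from Markov's inequality to a lower bound on a small ball is the usual route to Nikolskii's inequality. We include proofs of all of these facts in the form we need.

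\section{Statement of the main results}

\subsection{Preliminaries}

Fix $m\ge2$ and $\gamma>-1$. Let $\Bm\subset\Rm^m$ be the closed unit ball, $\Sm$ the unit sphere, and $d(x)=1-|x|^2$. The space $C^\infty(\Bm)$ consists of the restrictions of smooth functions on $\Rm^m$, with the topology of uniform convergence of all derivatives. Our operators are real, so we work with real-valued functions. We write $\|\cdot\|$ for the sup norm, $\Pol_n$ for the polynomials of degree at most $n$, and
\[
\langle f,u\rangle:=\int_\Bm f\,u\,d^\gamma\dd x .
\]

We describe a chord by its midpoint and its direction, that is, by a point of
\[
\G:=\{(y,v):\ v\in\Sm,\ y\in v^\perp,\ |y|\le1\}.
\]
Then $\mu=\sqrt{1-|y|^2}$ is half its length. The chord through $x$ with direction $v$ has midpoint $x_v:=x-(x\cdot v)v$. Since $d(y+s\mu v)=\mu^2(1-s^2)$, every $f\in C(\Bm)$ satisfies
\begin{equation}\label{eq:A}
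I_0(d^\gamma f)=\mu^{2\gamma+1}Af,\qquad Af(y,v):=\int_{-1}^1f(y+s\mu v)\,(1-s^2)^\gamma\dd s.
\end{equation}
The operator $N:=I_0^\sharp\mu^{-2\gamma-1}I_0d^\gamma$ is therefore given by
\begin{equation}\label{eq:N}
Nf(x)=\int_\Sm Af(x_v,v)\dd v,
\end{equation}
and it is bounded on $C(\Bm)$. Pairing \eqref{eq:N} with $u\in C(\Bm)$ and integrating first along the chords of direction $v$, we get
\begin{equation}\label{eq:energy}
\langle Nf,u\rangle=\int_\G Af\,Au\dd\lambda,\qquad \dd\lambda:=\mu^{2\gamma+1}\dd y\dd v .
\end{equation}
The measure $\lambda$ is finite because $\gamma>-1$. We set
\[
[f]:=\langle Nf,f\rangle^{1/2}=\|Af\|_{L^2(\lambda)}.
\]

\subsection{Main results}

\begin{theorem}\label{thm:main}
For all $m\ge2$ and $\gamma>-1$, the operator $N=I_0^\sharp\mu^{-2\gamma-1}I_0d^\gamma$ is an isomorphism of $C^\infty(\Bm)$.
\end{theorem}

For $m=2$ this is \cite[Theorem 2]{MMZ}.

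\paragraph{Extension to constant curvature.} The simple geodesic balls of constant curvature are the balls in Euclidean or hyperbolic space and the spherical caps smaller than a hemisphere.

\begin{theorem}\label{thm:curved}
Let $(M,g)$ be a simple geodesic ball of constant curvature and dimension $m\ge2$, let $d$ be any boundary defining function for $M$, and let $\gamma>-1$. Then $I_0^\sharp\mu^{-2\gamma-1}I_0d^\gamma$ is an isomorphism of $C^\infty(M)$.
\end{theorem}

This contains \cite[Theorem 3]{MMZ}, and shows that one may always take $t=\mu$.

\subsubsection*{Outline}
Section \ref{sec:main} contains the whole proof of Theorem \ref{thm:main}. We state three lemmas and deduce the theorem in Section \ref{sec:outline}, and prove the lemmas in Section \ref{sec:lemmas}. Theorem \ref{thm:curved} is derived in Section \ref{sec:curved}.

\section{The Euclidean ball - Proof of Theorem \ref{thm:main}}\label{sec:main}

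\subsection{Outline of the proof}\label{sec:outline}

Throughout this section, $C$ denotes constants depending only on $m$ and $\gamma$. We need two facts about the operator.

\begin{lemma}\label{lem:degree}
$N(\Pol_n)\subset\Pol_n$ for every $n\ge0$.
\end{lemma}

\begin{lemma}\label{lem:stab}
For $f\in C^1(\Bm)$ and $0<r\le1/2$,
\[
\|f\|\le 3r\,\|\nabla f\|+C\,r^{-m-|\gamma|}\,[f].
\]
\end{lemma}

The third lemma concerns polynomials only. Part (a) is a weak form of Markov's inequality.

\begin{lemma}\label{lem:poly}
(a) If $P\in\Pol_n$, then $\|\nabla P\|\le2mn^3\|P\|$ on $\Bm$. Hence, by iteration, a series $\sum P_n$ with $P_n\in\Pol_n$ and $\|P_n\|=O(n^{-\infty})$ converges in $C^\infty(\Bm)$.

(b) Every $u\in C^\infty(\Rm^m)$ is equal on the cube $[-1,1]^m$ to a series $\sum u_n$, where $u_n\in\Pol_n$ and $u_n=O(n^{-\infty})$ uniformly on the cube.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
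Let $P\in\Pol_n$ with $n\ge1$, and apply Lemma \ref{lem:stab} with $r=1/(12mn^3)$. By Lemma \ref{lem:poly}(a), the gradient term is at most $\|P\|/2$. With $K:=3(m+|\gamma|)$, this leaves
\begin{equation}\label{eq:key1}
\|P\|\le Cn^K[P].
\end{equation}
Since $[P]^2=\langle NP,P\rangle\le C\|NP\|\,\|P\|$, we obtain
\begin{equation}\label{eq:key2}
\|P\|\le Cn^{2K}\|NP\|,\qquad P\in\Pol_n.
\end{equation}
By Lemma \ref{lem:degree} and \eqref{eq:key2}, $N$ is a bijection of each finite-dimensional space $\Pol_n$, and its inverse there has norm $O(n^{2K})$.

Given $u\in C^\infty(\Bm)$, write $u=\sum u_n$ as in Lemma \ref{lem:poly}(b). The polynomials $Nu_n$ and $N^{-1}u_n$ lie in $\Pol_n$ and have norms $O(n^{-\infty})$. By Lemma \ref{lem:poly}(a), both series
\[
\sum_n Nu_n\qquad\text{and}\qquad f:=\sum_n N^{-1}u_n
\]
converge in $C^\infty(\Bm)$. As $N$ is bounded on $C(\Bm)$, the first sum is $Nu$, and $Nf=u$. Thus $N$ maps $C^\infty(\Bm)$ onto itself.

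If $f\in C^\infty(\Bm)$ and $Nf=0$, then $[f]=0$, and letting $r\to0$ in Lemma \ref{lem:stab} gives $f=0$. Finally, the graph of $N$ is closed, again by boundedness on $C(\Bm)$. So $N$ and $N^{-1}$ are continuous on $C^\infty(\Bm)$ by the closed graph theorem.
\end{proof}

\subsection{Proofs of the lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:degree}]
Fix $v$ and use orthonormal coordinates $x=(y,\tau)$, with $y=x_v$ and $\tau=x\cdot v$. For a monomial $f=y^\alpha\tau^j$,
\[
Af(x_v,v)=y^\alpha(1-|y|^2)^{j/2}\int_{-1}^1s^j(1-s^2)^\gamma\dd s .
\]
This is zero for odd $j$, and a polynomial in $x$ of degree $|\alpha|+j$ for even $j$. So for $P\in\Pol_n$, the function $x\mapsto AP(x_v,v)$ lies in $\Pol_n$ for every $v$. Its integral over $v$ does too.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
Fix a smooth radial function $\phi\ge0$, supported in $\Bm$, with $\int\phi=1$. Choose $x_0\in\Bm$ with $|f(x_0)|=\|f\|$, and put
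\[
\psi(x):=\phi\Big(\frac{x-(1-2r)x_0}{r}\Big).
\]
On the support of $\psi$ we have $|x-x_0|\le3r$ and $|x|\le1-r$, so that $r\le d\le1$. Hence $\langle1,\psi\rangle\ge r^{m+|\gamma|}$. Comparing $f(x_0)$ with the average $\langle f,\psi\rangle/\langle1,\psi\rangle$ gives
\[
\|f\|\le3r\|\nabla f\|+r^{-m-|\gamma|}\,|\langle f,\psi\rangle| .
\]

It remains to show that $|\langle f,\psi\rangle|\le C[f]$. Let $F\in L^1(\Rm^m)$ be $d^\gamma f$ extended by zero. If $\xi\perp v$, then $e^{-ix\cdot\xi}$ is constant on the chords of direction $v$, so \eqref{eq:A} gives
\[
|\widehat F(\xi)|\le\int_{v^\perp\cap\Bm}|Af(y,v)|\,\mu^{2\gamma+1}\dd y .
\]
Rotate the pair $(\xi,v)$ and average over $SO(m)$. By the Cauchy--Schwarz inequality, the mean of $|\widehat F|$ over any sphere centered at $0$ is at most $C\|Af\|_{L^1(\lambda)}\le C[f]$. Now $|\widehat\psi(\xi)|=r^m|\widehat\phi(r\xi)|$ is radial, and its integral does not depend on $r$. Therefore
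\[
|\langle f,\psi\rangle|=\Big|\int F\psi\dd x\Big|\le(2\pi)^{-m}\int|\widehat F|\,|\widehat\psi|\dd\xi\le C[f].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:poly}]
The Chebyshev polynomials, defined by $T_j(\cos\theta)=\cos j\theta$, satisfy $|T_j|\le1$ and $|T_j'|=j\,|\sin j\theta/\sin\theta|\le j^2$ on $[-1,1]$.

(a) Suppose that $p=\sum_{j\le n}a_jT_j$ satisfies $|p|\le1$ on $[-1,1]$. The $a_j$ are the cosine coefficients of $p(\cos\theta)$, so $|a_j|\le2$, and $|p'|\le2n^3$ on $[-1,1]$. Given $x\in\Bm$, choose an orthonormal basis with $x\cdot e_i=|x|/\sqrt m$ for all $i$. The chord through $x$ with direction $e_i$ has half-length $(1-|x|^2+|x|^2/m)^{1/2}\ge m^{-1/2}$. Restricting $P$ to it gives $|\partial_{e_i}P(x)|\le2\sqrt m\,n^3\|P\|$, and the bound on $\nabla P$ follows.

(b) The function $u(\cos\theta_1,\dots,\cos\theta_m)$ is smooth, periodic and even in each variable. It thus has a cosine series with rapidly decreasing coefficients $c_j$, $j\in\mathbb{N}_0^m$. Take
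\[
u_n:=\sum_{j_1+\dots+j_m=n}c_j\,T_{j_1}(x_1)\cdots T_{j_m}(x_m),
\]
a sum of at most $(n+1)^m$ terms.
\end{proof}

\begin{remark}\rm
The eigenvalues were not needed, but for $m=2$ they can be read off from leading coefficients, much as in \cite{Zou}. Let $n=k+l$, $v=ie^{i\theta}$ and $y=pe^{i\theta}$. Then
\[
A(z^k\bar z^l)=e^{i(k-l)\theta}\int_{-1}^1(p+is\mu)^k(p-is\mu)^l(1-s^2)^\gamma\dd s .
\]
Only even powers of $i\mu$ contribute, and $(i\mu)^2=p^2-1$. So the integral is a polynomial in $p$, whose leading term is found by replacing $i\mu$ with $p$. That term is $2^{n+2\gamma+1}B(k+\gamma+1,l+\gamma+1)\,p^n$. Substituting $p=(ze^{-i\theta}+\bar ze^{i\theta})/2$ and integrating in $\theta$ gives
\[
N(z^k\bar z^l)\equiv2^{2\gamma+2}\pi\binom nk B(k+\gamma+1,l+\gamma+1)\,z^k\bar z^l\pmod{\Pol_{n-1}}.
\]
Being symmetric, $N$ preserves the orthogonal complement of $\Pol_{n-1}$ in $\Pol_n$. The projection of $z^k\bar z^l$ onto that space, a generalized Zernike polynomial, is therefore an eigenfunction, and the constant above is the squared singular value of \cite[Theorem 1]{MMZ}.
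\end{remark}

\section{Constant curvature balls - Proof of Theorem \ref{thm:curved}}\label{sec:curved}

\subsection{Reduction to the Euclidean ball}

As in \cite{Kur,Mon,MMZ}, we straighten the geodesics. Multiplying $g$ by a constant only multiplies the operator by a constant. After such a scaling, central projection (the gnomonic or Klein model) identifies $M$ with $\Bm$, its geodesics with chords, and its metric with
\[
g=\frac{|\mathrm{d}x|^2}{Q(x)}-\frac{\kappa\,(x\cdot\mathrm{d}x)^2}{Q(x)^2},\qquad Q(x):=1+\kappa|x|^2,\quad\kappa>-1 .
\]
Two boundary defining functions differ by a smooth positive factor, so we may take $d=1-|x|^2$. Objects attached to $g$ will carry the label $g$.

For $v\in\Sm$ and $y=x_v$, we have $|v|_g=Q(y)^{1/2}/Q(x)$ and $\det g=Q(x)^{-m-1}$. The inner $g$-unit normal at $x\in\partial\Bm$ is $-Q(x)x$. It follows that
\begin{gather*}
I_0^gf=Q(y)^{1/2}I_0(f/Q),\qquad \mu_g=Q(y)^{-1/2}\mu,\\
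\dd S_x^g=\sqrt{\det g}\;|v|_g^{-m}\dd v=Q(x)^{(m-1)/2}\,Q(y)^{-m/2}\dd v .
\end{gather*}
For $h\in C(\G)$, define $N_hf(x):=\int_\Sm(h\,Af)(x_v,v)\dd v$. The formulas above combine to
\begin{equation}\label{eq:reduction}
(I_0^g)^\sharp\mu_g^{-2\gamma-1}I_0^gd^\gamma=Q^{(m-1)/2}\,N_h\,Q^{-1},\qquad h=Q(y)^{\gamma+1-m/2}.
\end{equation}
If $\gamma\ne-1/2$, replacing $\mu_g$ by $t=\mu_gh^{1/(2\gamma+1)}$ cancels $h$, so Conjecture \ref{conj} for $M$ already follows from Theorem \ref{thm:main}. This is how $t$ is chosen in \cite{MMZ}; the excluded value is covered by \cite{MNP}. To treat every $\gamma$ directly, with $t=\mu_g$, we show that the weight $h$ does no harm.

\subsection{Smooth weights}

\begin{proposition}\label{prop:weight}
If $h$ is smooth and positive on a neighborhood of $\G$ in $\Rm^{2m}$, then $N_h$ is an isomorphism of $C^\infty(\Bm)$.
\end{proposition}

Theorem \ref{thm:curved} follows at once from this and \eqref{eq:reduction}. The proposition also shows that, on these manifolds, $t$ may be multiplied by any such function of the chord. How the isomorphism property depends on $t$ was left open in \cite{MM}. The proof truncates a Neumann series, in the spirit of the decay estimates for inverses of band matrices in \cite{DMS}.

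\begin{proof}
For any $b\in C(\G)$, the arguments for \eqref{eq:N} and \eqref{eq:energy} give
\[
\|N_bf\|\le C\|b\|\,\|f\|,\qquad\langle N_bf,u\rangle=\int_\G b\,Af\,Au\dd\lambda .
\]
If $b$ is a polynomial of degree at most $j$ in $(y,v)$, the proof of Lemma \ref{lem:degree} gives $N_b(\Pol_n)\subset\Pol_{n+j}$.

Fix $u\in C^\infty(\Bm)$. From now on, constants may depend on $h$ and $u$. Expand $u=\sum u_n$ and, after a cutoff, $h=\sum h_j$ by Lemma \ref{lem:poly}(b), the latter in $2m$ variables. Then $N_hu=\sum_k\big(\sum_{j+n=k}N_{h_j}u_n\big)$ is smooth by Lemma \ref{lem:poly}(a). Since $\langle N_hf,f\rangle\ge(\min_\G h)[f]^2$, Lemma \ref{lem:stab} shows that $N_h$ is injective, and \eqref{eq:key1} gives
\begin{equation}\label{eq:key3}
\|P\|\le Cn^{2K}\|N_hP\|,\qquad P\in\Pol_n,\quad n\ge1.
\end{equation}

We now solve $N_hf=u$. Scale $h$ so that $\max_\G h=1$, and fix $q$ with $1-\min_\G h<q<1$. Let $H_n=\sum_{j\le n}h_j$ and $U_n=\sum_{j\le n}u_j$, with $n$ so large that $|1-H_n|\le q$ on $\G$. On polynomials, the operator $S_n:=N^{-1}N_{1-H_n}$ raises the degree by at most $n$. It contracts $[\,\cdot\,]$ by the factor $q$, because
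\[
[S_nP]^2=\langle N_{1-H_n}P,S_nP\rangle\le q\,[P]\,[S_nP].
\]
Put $w_{n,j}:=S_n^jN^{-1}U_n\in\Pol_{(j+1)n}$. For $0\le j\le n$, \eqref{eq:key1} and \eqref{eq:key2} give
\[
\|w_{n,j}\|\le Cn^{2K}q^j\,[N^{-1}U_n]\le Cn^{4K}q^j .
\]
Thus $F_n:=\sum_{j<n}w_{n,j}\in\Pol_{n^2}$ has norm $O(n^{4K})$. Since $N_{H_n}=N(\mathrm{id}-S_n)$ on polynomials, the sum defining $N_{H_n}F_n$ telescopes to $U_n-Nw_{n,n}$. Hence, in the sup norm,
\[
N_hF_n-u=N_{h-H_n}F_n+(U_n-u)-Nw_{n,n}=O(n^{-\infty}).
\]
Applying \eqref{eq:key3} to $F_{n+1}-F_n\in\Pol_{(n+1)^2}$, we find $\|F_{n+1}-F_n\|=O(n^{-\infty})$. By the inequality in Lemma \ref{lem:poly}(a), $F_n$ converges in $C^\infty(\Bm)$, and its limit $f$ satisfies $N_hf=u$. Continuity of $N_h$ and $N_h^{-1}$ follows from the closed graph theorem as before.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} M.~S. Baouendi and C. Goulaouic. Approximation polynomiale de fonctions $C^\infty$ et analytiques. \emph{Ann. Inst. Fourier} 21 (1971), 149--173.

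\bibitem{Dav} M.~E. Davison. A singular value decomposition for the Radon transform in $n$-dimensional Euclidean space. \emph{Numer. Funct. Anal. Optim.} 3 (1981), 321--340.

\bibitem{DMS} S. Demko, W.~F. Moss and P.~W. Smith. Decay rates for inverses of band matrices. \emph{Math. Comp.} 43 (1984), 491--499.

\bibitem{Han} S. Hansen. Polyhomogeneous mapping properties of the Radon transform and backprojection operator on the unit ball. arXiv:2603.10804, 2026.

\bibitem{Kur} \'A. Kurusa. Support theorems for totally geodesic Radon transforms on constant curvature spaces. \emph{Proc. Amer. Math. Soc.} 122 (1994), 429--435.

\bibitem{Lou} A.~K. Louis. Orthogonal function series expansions and the null space of the Radon transform. \emph{SIAM J. Math. Anal.} 15 (1984), 621--633.

\bibitem{LM} A.~K. Louis and P. Maass. A mollifier method for linear operator equations of the first kind. \emph{Inverse Problems} 6 (1990), 427--440.

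\bibitem{Marr} R.~B. Marr. On the reconstruction of a function on a circular domain from a sampling of its line integrals. \emph{J. Math. Anal. Appl.} 45 (1974), 357--374.

\bibitem{MM} R. Mazzeo and F. Monard. Double b-fibrations and desingularization of the X-ray transform on manifolds with strictly convex boundary. arXiv:2112.14904.

\bibitem{MMZ} R.~K. Mishra, F. Monard and Y. Zou. The $C^\infty$-isomorphism property for a class of singularly-weighted X-ray transforms. \emph{Inverse Problems} 39 (2023), 024001. arXiv:2203.09861.

\bibitem{Mon} F. Monard. Functional relations, sharp mapping properties, and regularization of the X-ray transform on disks of constant curvature. \emph{SIAM J. Math. Anal.} 52 (2020), 5675--5702.

\bibitem{Survey} F. Monard. Non-standard Sobolev scales and the mapping properties of the X-ray transform on manifolds with strictly convex boundary. arXiv:2308.02367.

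\bibitem{MNP} F. Monard, R. Nickl and G.~P. Paternain. Efficient nonparametric Bayesian inference for X-ray transforms. \emph{Ann. Statist.} 47 (2019), 1113--1147.

\bibitem{Nat} F. Natterer. \emph{The Mathematics of Computerized Tomography}. Teubner and Wiley, 1986.

\bibitem{Ple} W. Ple\'sniak. Markov's inequality and the existence of an extension operator for $C^\infty$ functions. \emph{J. Approx. Theory} 61 (1990), 106--117.

\bibitem{Zou} Y. Zou. Gaussian-weighted normal operators on Euclidean space. arXiv:2605.02232, 2026.

\end{thebibliography}

\end{document}
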